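\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathsf m}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tame representations of orthogonal twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible finite-dimensional modules over the orthogonal twisted Yangian $Y_N^+$, $N\ge3$, on which the Gelfand--Tsetlin subalgebra is diagonalizable. They correspond to collections of lattice paths which meet neither each other nor each other's mirror images. We construct these modules and compute their $q$-characters. They need not be thin: the multiplicities are powers of two. We also show that every irreducible finite-dimensional module is determined, up to one automorphism, by the highest monomial of its $q$-character.
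\end{abstract}

\maketitle

\section{Introduction}
The centers of the algebras $Y(\gl_1)\subset\dots\subset Y(\gl_N)$ generate a commutative subalgebra of the Yangian, called the Gelfand--Tsetlin subalgebra. A module is \emph{tame} if this subalgebra is diagonalizable on it, and \emph{thin} if in addition the joint spectrum is simple. General irreducible modules are complicated, but the tame ones have bases in which the generators act by product formulas.

Nazarov and Tarasov \cite{NT} classified the irreducible tame $Y(\gl_N)$-modules and proved that they are thin. Brito and Mukhin \cite{BM} did the same for quantum affine algebras of type $B$, using the non-overlapping paths of \cite{MY}. Recent results of this kind concern super Yangians \cite{FLZ} and quantum toroidal algebras \cite{FM}. In all these cases the commutative subalgebra comes from the middle factor of a triangular decomposition.

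In this paper we solve the Nazarov--Tarasov problem for Olshanski's orthogonal twisted Yangian $Y_N^+$, see \cite{O}. Its Gelfand--Tsetlin subalgebra is defined by the chain $Y_1^+\subset\dots\subset Y_N^+$, and its Drinfeld presentation was found in \cite{LWZ}. That presentation has no separate raising and lowering currents, and the highest weight vectors in Molev's classification \cite{M98} are in general not Gelfand--Tsetlin eigenvectors. Evaluation modules and the skew representations of \cite{O,N} are tame. For quantum affine symmetric pairs, $q$-characters were studied in \cite{P} and computed for evaluation modules in \cite{LP}. To our knowledge, the tame modules have not been classified for any $N\ge3$.

We first show that the $q$-character of any irreducible finite-dimensional module has a highest monomial, which determines the module up to conjugation by a reflection in $O_N$, see Theorem \ref{t:top}. This monomial is encoded by a parity and a collection of paths with one corner each. We single out the collections which we call ``folded snakes'', construct the corresponding modules, and compute their $q$-characters, see Theorem \ref{t:char}.

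Our main result is Theorem \ref{t:main}: an irreducible module is tame if and only if it corresponds to a folded snake. The proof uses the idea of \cite{BM}. Tameness passes to diagram subalgebras, and a forbidden highest monomial can be detected on a few monomials close to it. The new feature is that a path may touch or cross the axis of the symmetry $u\mapsto-u$. As a result, tame modules are not thin in general, and their characters are alternating sums over Weyl groups of types $A$, $B$ and $D$, see Section \ref{s:det}. Such Weyl groups also act in the realization of irreducible modules given in \cite{KN}.

\medskip
We do not treat $N=2$, where there is an additional continuous parameter, nor the symplectic twisted Yangian.

\medskip
Section \ref{s:back} contains the notation and the results we quote. Section \ref{s:top} deals with highest monomials and with the relations in a tame module. The folded snake modules are built in Section \ref{s:snake}, and Section \ref{s:tame} shows that there are no other tame modules. Section \ref{s:det} gives the determinant formula.

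\section{Background}\label{s:back}
Throughout, $N\ge3$, $I=\{1,\dots,N-1\}$, and $(c_{ij})_{i,j\in I}$ is the Cartan matrix of $\mathfrak{sl}_N$. All modules are finite-dimensional. Our general reference is \cite{M07}.

\subsection{The twisted Yangian}
Let $T(u)=(t_{ij}(u))$ be the matrix of generators of $Y(\gl_N)$. The subalgebra $Y_N^+$ is generated by the coefficients of $S(u)=T(u)T^t(-u)$, where $t$ is the usual transposition. It contains $U(\so_N)$ and is a left coideal. So $L\otimes V$ is a $Y_N^+$-module whenever $L$ is a $Y(\gl_N)$-module and $V$ is a $Y_N^+$-module.

Let $D_k(u)$ be the Sklyanin determinant of the upper left $k\times k$ block of $S$, evaluated at $u+\frac{k-1}2$, and let $D_0=1$. These series are even, and their coefficients generate the Gelfand--Tsetlin subalgebra. Put
$$h_k(u)=\frac{D_{k-1}(u)D_{k+1}(u)}{D_k(u-\hf)D_k(u+\hf)}=1+\sum_{r\ \mathrm{odd}}h_{k,r}u^{-r-1},\qquad k\in I.$$
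The algebra $Y_N^+$ is the tensor product of its center and the special twisted Yangian $\Y$. The Gelfand--Tsetlin subalgebra is generated by the center and the elements $h_{k,r}\in\Y$. We therefore work with $\Y$, and call a module \emph{tame} if all $h_{k,r}$ are diagonalizable on it.

Conjugation of $S(u)$ by $\mathrm{diag}(-1,1,\dots,1)$ is an automorphism which fixes every $h_k(u)$. We denote the twist of a module $V$ by this automorphism by $V^\sharp$.

\subsection{The Drinfeld presentation}
Set $h_{i,-1}=1$, and set $h_{i,r}=0$ if $r$ is even or $r<-1$.

\begin{thm}[\cite{LWZ}]\label{t:pres}
The algebra $\Y$ is generated by the $h_{i,r}$ and elements $b_{i,r}$, $i\in I$, $r\ge0$, with defining relations
\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [b_{i,r},b_{j,s}]=0\quad\text{if }c_{ij}=0,\\
[h_{i,r+1},b_{j,s}]-[h_{i,r-1},b_{j,s+2}]=c_{ij}\{h_{i,r-1},b_{j,s+1}\}+\tfrac14c_{ij}^2[h_{i,r-1},b_{j,s}],\\
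[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\hf c_{ij}\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^rh_{i,r+s+1},
\end{gather*}
and, if $c_{ij}=-1$,
\begin{multline*}
[b_{i,r},[b_{i,r'},b_{j,s}]]+[b_{i,r'},[b_{i,r},b_{j,s}]]\\
=(-1)^r\sum_{p\ge0}4^{-p}\big([h_{i,r+r'-2p-1},b_{j,s+1}]-\{h_{i,r+r'-2p-1},b_{j,s}\}\big).
\end{multline*}
\end{thm}

In particular, the generators at two adjacent nodes satisfy the relations for $N=3$.

\subsection{Paths and $q$-characters}
Consider the multiplicative group of $I$-tuples of nonzero even rational functions of $u$. Let $\sigma$ be the tuple all of whose components are $\sigma(u)=1-\frac1{4u^2}$. For $x\in\C$, let $Y_{k,x}$ be the tuple with $k$-th component
$$Y_x(u)=\frac{u^2-(x+\hf)^2}{u^2-(x-\hf)^2}$$
and other components $1$. Put $Y_{0,x}=Y_{N,x}=1$ and
$$A_{k,a}=Y_{k,a-\frac12}\,Y_{k,a+\frac12}\,Y_{k-1,a}^{-1}\,Y_{k+1,a}^{-1}.$$
We have $Y_{k,-x}=Y_{k,x}^{-1}$, $A_{k,-a}=A_{k,a}^{-1}$ and $Y_{k,0}=A_{k,0}=1$. Apart from these relations, $\sigma$ and the $Y_{k,x}$ are multiplicatively independent, and so are the $A_{k,a}$.

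A \emph{monomial} is a product of $\sigma^\ep$, $\ep\in\{0,1\}$, and some of the $Y_{k,x}$. We write $\nu_k(x)$ for the exponent of $Y_{k,x}$ in a given monomial. Thus $\nu_k$ is an odd function on $\C$.

For a module $V$, let $V_m$ be the joint generalized eigenspace of the $h_k(u)$ with eigenvalues $m=(m_k(u))$. Put $\chi_q(V)=\sum_m\dim V_m\cdot m$ and $\M(V)=\{m\mid V_m\ne0\}$.

A \emph{path} is a sequence $p=(p_0,\dots,p_N)$ of complex numbers with $p_k-p_{k-1}=\pm\hf$. We call $p_k$ its \emph{height} in \emph{column} $k$. The path has an \emph{upper corner} at $(k,p_k)$ if $p_{k-1}=p_{k+1}=p_k-\hf$, and a \emph{lower corner} if $p_{k-1}=p_{k+1}=p_k+\hf$. Put
\begin{equation}\label{e:phi}
\phi_k^p(u)=\frac{(u-p_k-\hf)(u-p_k+\hf)}{(u-p_{k-1})(u-p_{k+1})},
\end{equation}
and let $\m(p)$ be the tuple with components $\phi^p_k(u)\phi_k^p(-u)$. Then $\m(p)$ is the product of the $Y_{k,x}$ over the upper corners and the $Y_{k,x}^{-1}$ over the lower corners. By \eqref{e:phi},
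\begin{equation}\label{e:F}
\m(p)=\prod_{k=0}^NF_k(p_k^2),\qquad\text{where}\quad \frac{F_k((a+\hf)^2)}{F_k((a-\hf)^2)}=A_{k,a}\quad(k\in I),
\end{equation}
for tuples $F_k(z)$ which do not depend on $p$.

A \emph{lowering move} turns an upper corner into a lower one, and a \emph{raising move} is its inverse. If a move changes the height in column $k$ from $x$ to $x'$, its \emph{parameter} is $a=\hf(x^2-x'^2)$. The move multiplies $\m(p)$ by $A_{k,a}^{-1}$. Note that $a=p_{k\pm1}$ for a lowering move and $a=-p_{k\pm1}$ for a raising move.

Let $\chi(x,y)=\sum\m(p)$, summed over the paths with $p_0=x$ and $p_N=y$. If $r=\frac N2+y-x\in\{0,\dots,N\}$, let $\Lambda(x,y)$ be the $Y(\gl_N)$-module $\Lambda^r\C^N$ with $t_{ij}(u)=\delta_{ij}+E_{ij}/(u-x-\hf)$.

Let $V_0$ be the trivial module. Let $V_1$ be the spin module of $\so_N$ for odd $N$, and a half-spin module for even $N$. We regard $V_1$ as a $Y_N^+$-module through the evaluation map
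\begin{equation}\label{e:ev}
s_{ij}(u)\mapsto\delta_{ij}+(E_{ij}-E_{ji})/(u+\hf).
\end{equation}

The following multiplicativity is of the kind proved in \cite{P,Lu}. We include the short argument.

\begin{lemma}\label{l:mult}
We have $\chi_q(\Lambda(x,y)\otimes V)=\chi(x,y)\chi_q(V)$ and $\chi_q(V_\ep)=\dim V_\ep\cdot\sigma^\ep$.
\end{lemma}
\begin{proof}
Let $K=\{1,\dots,k\}$. In terms of quantum minors $t^K_A$ and Sklyanin minors $s^A_B$,
$$\Delta(s^K_K(u))=\sum_{A,B}t^K_A(u)\,t^K_B(-u+k-1)\otimes s^A_B(u).$$
All terms except the one with $A=B=K$ strictly raise the $\gl_N$-weight of the first factor. So $D_k(u)$ is block triangular, with diagonal part $a_k(u)a_k(-u)\otimes D_k(u)$, where $a_k(u)=t^K_K(u+\frac{k-1}2)$.

Take a basis vector of $\Lambda^r\C^N$ which has $r_k$ indices not exceeding $k$, and put $p_k=x+r_k-\frac k2$. Then $p$ is a path from $x$ to $y$, and $a_k(u)$ acts on the vector by $(u-x+\frac k2)/(u-p_k)$. This gives the first formula.

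In an evaluation module, $D_k(u)$ acts on an irreducible $\so_k$-component of highest weight $\lambda$ by $\prod_i(u^2-(\lambda_i+\rho_i)^2)/(u^2-\rho_i^2)$. For spin weights this gives $h_k(u)=\sigma(u)$.
\end{proof}

\subsection{Standard modules}
Fix a union $\C_+$ of cosets of $\Z$ such that $\C\setminus\hf\Z=\C_+\sqcup(-\C_+)$. A \emph{tent} is a path $p$ which has exactly one corner, this corner being upper, and which satisfies one of the conditions
$$p_0\in\C_+;\qquad p_0\in\hf\Z_{>0};\qquad p_0=0\le p_N.$$
In the last two cases we call the tent \emph{real}. Since $N\ge3$, the corner of a real tent has height at least $1$. If $\frac N2+y-x\in I$, then the pairs $(x,y)$ and $(-x,-y)$ together give the endpoints of exactly one tent.

A \emph{datum} $\tau=(\ep;p^1,\dots,p^T)$ consists of a parity $\ep\in\{0,1\}$ and a finite multiset of tents. We write $x_s$ and $y_s$ for the endpoints of $p^s$, and $k_s=\frac N2+y_s-x_s$ for the column of its corner. The monomial
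$$m_\tau=\sigma^\ep\prod_s\m(p^s)$$
determines $\tau$. Put $\Lambda_s=\Lambda(x_s,y_s)$ if $y_s\le x_s$ and $\Lambda_s=\Lambda(-x_s,-y_s)$ otherwise, and let
$$S_\tau=\Lambda_1\otimes\dots\otimes\Lambda_T\otimes V_\ep .$$

\begin{thm}[{\cite{M98}, \cite[Chapter 4]{M07}}]\label{t:molev}
For every irreducible $\Y$-module $V$ there is a datum $\tau$ such that $V$ or $V^\sharp$ is the irreducible quotient of the submodule of $S_\tau$ generated by the tensor product of the highest weight vectors.
\end{thm}

This is Molev's classification, in which the factors $\Lambda_s$ account for the roots of the Drinfeld polynomials and $\ep$ distinguishes the tensor and spinor series.

\section{Highest monomials and tame modules}\label{s:top}

\subsection{The highest monomial}
Let $\Pi$ be the set of pairs $(k,a)\in I\times\C$ such that $a\in\hf\Z_{>0}$ or $a-\frac{k-1}2\in\C_+$. The $A_{k,a}$ with $(k,a)\in\Pi$ form a basis of the group $\mathcal Q$ generated by all $A_{k,a}$.

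Fix a total order on $\Pi$ in which smaller $k$ come first. Write $m>m'$ if $m/m'\in\mathcal Q$ and the first nonzero exponent of $m/m'$ in this basis is positive. This is a total order on each coset of $\mathcal Q$, and it is compatible with products.

\begin{lemma}\label{l:tent}
Let $p$ be a tent and $p'$ a path with the same endpoints. Then $\m(p')\le\m(p)$. Equality holds only if $p'=p$, or if $p_0=p_N=0$ and $p'=-p$.
\end{lemma}
\begin{proof}
Suppose that $p_k'^2=p_k^2$ up to the corner of $p$. Then the endpoint forces $p'=p$, except that $p'=-p$ is possible when $p_0=p_N=0$. Otherwise the squares first differ in a column $k$ which $p$ enters by an upward step. By \eqref{e:F}, the first nontrivial factor of $\m(p)/\m(p')$ is $A_{k,a}$ with $a=p_{k-1}$, and $(k,a)\in\Pi$.
\end{proof}

By Lemmas \ref{l:mult} and \ref{l:tent}, $m_\tau$ is the largest element of $\M(S_\tau)$. By Theorem \ref{t:molev}, the set $\M(V)$ has a largest element for every irreducible $V$. We call it the \emph{highest monomial} of $V$.

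\begin{thm}\label{t:top}
Taking the highest monomial is a bijection from the set of pairs $\{V,V^\sharp\}$ of irreducible $\Y$-modules to the set of monomials $m_\tau$.
\end{thm}
\begin{proof}
Let $K$ be the rational Grothendieck group of $\Y$-modules, modulo the relations $[V]=[V^\sharp]$. The pairs form a basis of $K$, and $\chi_q$ is defined on $K$. For each pair $V$ choose a datum $\tau(V)$ as in Theorem \ref{t:molev}.

The $\so_N$-weights of $S_{\tau(V)}$ lie in the convex hull of the orbit of its highest weight under signed permutations, and the vertices have multiplicity at most one. So a composition factor which contains a vertex is $V$ or $V^\sharp$. Hence $[S_{\tau(V)}]$ is a positive multiple of $[V]$ plus classes of irreducible modules whose highest weights have smaller norm. In particular, different pairs have different data $\tau(V)$.

Any two pairs therefore lie in a finite set $\Sigma$ of pairs which contains, together with $V$, all composition factors of $S_{\tau(V)}$. The classes $[S_{\tau(V)}]$, $V\in\Sigma$, form a basis of the span of $\Sigma$, and their highest monomials $m_{\tau(V)}$ are distinct. It follows that the highest monomial of each member of $\Sigma$ is one of these $|\Sigma|$ monomials. Conversely, each of these monomials is the highest monomial of a composition factor of the corresponding $S_{\tau(V)}$, and this factor is in $\Sigma$.

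We have obtained a surjection between two sets of size $|\Sigma|$, which must be injective. Finally, every $m_\tau$ is the highest monomial of a composition factor of $S_\tau$.
\end{proof}

We denote by $V_\tau$ an irreducible module with highest monomial $m_\tau$.

\subsection{Relations in a tame module}
Subquotients of tame modules are tame, and so are their restrictions to two adjacent nodes.

Let $V$ be tame. We have $[h_{k,1},b_{k,s}]=4b_{k,s+1}$. Let $B_k(a)$ be the component of $b_{k,0}\in\operatorname{End}V$ with eigenvalue $4a$ for $\operatorname{ad}h_{k,1}$. It belongs to the image of $\Y$, and
\begin{equation}\label{e:B}
b_{k,r}=\sum_aa^rB_k(a).
\end{equation}
For adjacent nodes $i,j$, put
$$Z(a,a';c)=[B_i(a),[B_i(a'),B_j(c)]]+[B_i(a'),[B_i(a),B_j(c)]],\qquad \Delta_c(u)=u^2-(c-\hf)^2.$$

\begin{lemma}\label{l:rel}
Suppose that the $h_k(u)$ act diagonally with rational eigenvalues, and that the $b_{k,r}$ are given by finite sums \eqref{e:B}. Then the relations of Theorem \ref{t:pres} are equivalent to the following.
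\begin{enumerate}
\item[(R1)] $B_k(a)$ maps $V_m$ to $V_{mA_{k,a}^{-1}}$.
\item[(R2)] If $i\ne j$ or $a+a'\ne0$, then
$$(a-a'-\hf c_{ij})B_i(a)B_j(a')=(a-a'+\hf c_{ij})B_j(a')B_i(a).$$
If $c_{ij}=0$, the two operators commute.
\item[(R3)] The function $uh_k(u)$ has only simple poles, and
$$(2a+1)B_k(-a)B_k(a)-(2a-1)B_k(a)B_k(-a)=2\Res_{u=a}uh_k(u).$$
\item[(R4)] If $c_{ij}=-1$, then $Z(a,a';c)=0$ for $a+a'\ne0$, and for every even polynomial $f$,
$$\hf\sum_af(a)Z(a,-a;c)=-B_j(c)\sum_{z\in\C}\Res_{u=z}\frac{uf(u)h_i(u)}{\Delta_c(u)}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute \eqref{e:B} and separate the terms by the Vandermonde determinant. The relation between $h$ and $b$ becomes
$$h_i(u)B_j(a)=B_j(a)h_i(u)\,\frac{u^2-(a-\hf c_{ij})^2}{u^2-(a+\hf c_{ij})^2},$$
which is (R1). In the other relations we may now also separate the terms by their effect on $m$. The quadratic relations give (R2) and (R3). The Serre relation gives (R4), because by (R1)
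$$c\,[h_i(u),B_j(c)]-\{h_i(u),B_j(c)\}=-2B_j(c)h_i(u)\,(u^2-\tfrac14)/\Delta_c(u).\qedhere$$
\end{proof}

Most of (R4) is automatic.

\begin{lemma}\label{l:serre}
Assume {\rm(R1)--(R3)}, and let $c_{ij}=-1$.
\begin{enumerate}
\item[(i)] If $a+a'\neq0$ and $a-a'\notin\Z$, then $Z(a,a';c)=0$.
\item[(ii)] The second identity in {\rm(R4)} is equivalent to the same identity with both sums restricted to $a,z\in\{\pm(c-\hf)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=a-c+\hf$ and $\alpha'=a'-c+\hf$. If $\alpha\alpha'\ne0$, we move $B_j(c)$ to the left by (R2) and get
$$\alpha\alpha'Z(a,a';c)=-B_j(c)\big((a-a'-1)B_i(a)B_i(a')-(a-a'+1)B_i(a')B_i(a)\big).$$
For $a+a'\ne0$ this vanishes by (R2). For $a'=-a$, relation (R3) turns it into
$$Z(a,-a;c)=-2B_j(c)\Res_{u=a}uh_i(u)/\Delta_c(a),$$
which proves (ii).

It remains to prove (i) when, say, $\alpha=0$. Then $B_j(c)B_i(a)=0$ by (R2). With $x=a'-a$, the remaining terms of $Z(a,a';c)$ add up to
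$$\Big(1+\frac{x+1}{x-1}-\frac{2x}{x-1}\Big)B_i(a)B_i(a')B_j(c)=0.\qedhere$$
\end{proof}

\section{Folded snake modules}\label{s:snake}

\subsection{Definition}
Two tents belong to the same \emph{class} if their left endpoints differ by an integer. There are two real classes. We number the tents of a datum so that $x_s$ is non-decreasing within each class.

A datum $\tau$ is a \emph{folded snake} if the following conditions hold in each class. Here the tents of the class are temporarily labelled $1,2,\dots$.
\begin{enumerate}
\item[(S1)] We have $x_1<x_2<\cdots$ and $y_1<y_2<\cdots$.
\item[(S2)] If the class is real, $\ep=0$, and there are at least two tents, then $y_1+y_2>0$.
\item[(S3)] If the class is real and $\ep=1$, then $x_1>0$ and $y_1>0$.
\end{enumerate}

A \emph{configuration} is a tuple of paths $X=(X^1,\dots,X^T)$ in which $X^s$ goes from $x_s$ to $y_s$. We put $\m(X)=\prod_s\m(X^s)$. A column $k\in\{0,\dots,N\}$ of $X$ is \emph{good} if the numbers $(X^s_k)^2$ are distinct and, when $\ep=1$, nonzero. The configuration is \emph{admissible} if all its columns are good.

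If $\tau$ is a folded snake, then its tents form an admissible configuration. Indeed, by (S1) the tents of one class are strictly nested. In a real class the sum $p^s_k+p^t_k$, $s\ne t$, is concave in $k$ and positive at both ends. Paths of different classes never have equal squares in the same column.

In an admissible configuration, the paths of a non-real class keep their order in all columns. In a real class the absolute values of the heights keep their order. So only the first path of a real class can vanish or become negative, and for $\ep=1$ none can.

\subsection{The action of the generators}
Fix a folded snake $\tau$. Let $M(\tau)$ be the direct sum of copies $X\otimes V_\ep$ of $V_\ep$, one for each admissible configuration $X$. The series $h_k(u)$ act on $X\otimes V_\ep$ by the components of $\sigma^\ep\m(X)$.

Write $\phi_k^t$ for $\phi_k^{X^t}$, and put $h^t_k(u)=\phi^t_k(u)\phi_k^t(-u)$. The operator $B_k(a)$ is the sum of all moves in column $k$ with parameter $a$ whose result is admissible. A move of the path $X^s$ is taken with the coefficient
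\begin{equation}\label{e:coef}
\prod_{t>s}\phi^t_k(a)\quad\text{(lowering)},\qquad
-\sigma(a)^\ep\prod_{t<s}h^t_k(a)\prod_{t>s}\phi_k^t(a)\quad\text{(raising)}.
\end{equation}
If $\ep=1$, there is in addition a \emph{spin move} with parameter $0$. It fixes $X$ and acts on $V_1$ by
$$\gamma_k\prod_t\phi_k^t(0),\qquad \gamma_k=E_{k,k+1}-E_{k+1,k}.$$
On $V_1$ we have $\gamma_k^2=-\frac14$, adjacent $\gamma_k$ anticommute, and the others commute. We treat $V_1$ as an extra factor with index $s=0$ and $h^0_k=\sigma$. These formulas are modelled on Drinfeld's coproduct and on the Gelfand--Tsetlin formulas. Related difference operators appear in \cite{LWW}.

\begin{prop}\label{p:module}
These formulas and \eqref{e:B} make $M(\tau)$ a tame $\Y$-module.
\end{prop}
\begin{proof}
First we shift the endpoints of each path $X^s$ by an indeterminate $z_s$ and allow all configurations. We check (R1)--(R4) in this generic situation. Relation (R1) is clear.

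\emph{Relation} (R2). Put $g(x)=(x+\hf c_{ij})/(x-\hf c_{ij})$, so that $g(-x)=g(x)^{-1}$. Consider a move of factor $s$ in column $i$ with parameter $a$, and a move of factor $t>s$ in column $j$ with parameter $a'$. If the second move is lowering, it multiplies $\phi^t_i(a)$ by $g(a-a')$, and its coefficient does not depend on factor $s$. If it is raising, it multiplies $\phi_i^t(a)$ by $g(a+a')^{-1}$, while the first move multiplies $h^s_j(a')$ by $g(a-a')^{-1}g(a+a')^{-1}$. In both cases the two orders differ by the factor $g(a-a')$, as required.

Now consider two moves of the same path. In distant columns they commute. In the same column they are mutually inverse, so $a+a'=0$. In adjacent columns they can be performed in only one order, and the later parameter is the earlier one minus $\hf$. Then both sides of (R2) vanish. For two spin moves, (R2) follows from the relations among the $\gamma_k$.

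\emph{Relation} (R3). A move of $X^s$ with parameter $a$, followed by its inverse, acts by
\begin{equation}\label{e:trip}
-\sigma(a)^\ep\prod_{t\ne s}h^t_k(a).
\end{equation}
Before the move we have $h^s_k(u)=(u^2-(a+1)^2)/(u^2-a^2)$, so $2\Res_{u=a}uh_k^s(u)=-(2a+1)$. This gives (R3) at $\pm a$. At $a=0$ it follows from $\gamma_k^2=-\frac14$.

\emph{Relation} (R4). Suppose that $a+a'\ne0$. Two moves in column $i$ with parameters $a,a'$ cannot be applied to the same path, even with a move in column $j$ between them. If they are applied to different factors, then $a-a'\notin\Z$ and Lemma \ref{l:serre}(i) applies.

For the second identity we use Lemma \ref{l:serre}(ii). Fix a move of factor $s$ in column $j$ with parameter $c$. Suppose that it is a spin move, or that $X^s$ has a corner in column $i$ before the move. Then $h^s_i$ vanishes at $\pm(c-\hf)$, and no move in column $i$ with such a parameter is possible before or after. So both sides are zero.

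Otherwise $h_i^s=1$ before the move, and the move creates a corner in column $i$ whose parameter is $c-\hf$. By \eqref{e:trip}, both sides equal $-f(c-\hf)B_j(c)h_i(c-\hf)$. This completes the generic case.

We now set all $z_s=0$. A matrix coefficient of a defining relation, taken between two admissible configurations, is a sum over sequences of at most three moves. At most two of these moves are in the same column. A column which becomes bad must be changed twice, so at most one column is ever bad. By \eqref{e:phi}, the coefficient of a move in column $k$ can have a pole at $z=0$ only if both columns $k\pm1$ are bad. Hence all the coefficients are regular.

It remains to show that a sequence in which some column $k$ becomes bad contributes zero. Consider the move, of $X^s$ say, which makes this column good again. At that moment the columns $k\pm1$ are columns of admissible configurations. If $\ep=1$ and $X^s_k=0$, the move is raising with $a=-\hf$, and $\sigma(a)=0$.

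Otherwise $X^s_k=\pm X^t_k$ for some $t$ of the same class. Of these two paths, the one with the larger index has a lower corner at some height $x$. The other has an upper corner at $x$ or a lower corner at $-x$. If $t<s$, then $a=-x-\hf$ and $h^t_k(a)=Y_x(a)=0$. If $t>s$, then $a=x-\hf$ and $\phi^t_k(a)=0$. In every case the coefficient \eqref{e:coef} vanishes.
\end{proof}

\subsection{The $q$-character of a folded snake module}
Call a datum \emph{exceptional} if it contains the tent with both endpoints $0$. For a folded snake this requires $N$ even and $\ep=0$.

\begin{thm}\label{t:char}
Let $\tau$ be a folded snake. Then $V_\tau$ is tame, and
$$\chi_q(V_\tau)=\kappa\,\sigma^\ep\sum_{X\ \mathrm{admissible}}\m(X),$$
where $\kappa=\hf$ if $\tau$ is exceptional and $\kappa=\dim V_\ep$ otherwise. If $\tau$ is not exceptional, then $M(\tau)$ is isomorphic to $V_\tau$ or $V_\tau^\sharp$.
\end{thm}
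\begin{proof}
A factor in \eqref{e:coef} vanishes only if column $k$ is bad before or after the move. So a move of a path between two admissible configurations has a nonzero coefficient. Moreover, a column and a parameter determine at most one such move from a given configuration.

Any admissible $X$ can be joined to the configuration of tents by such moves. Indeed, in each class we raise the paths to their tents one at a time, starting with the last. Let $W_X$ be the corresponding product of operators $B_k(a)$. Let $W'_X$ be the product of the $B_k(-a)$ in the opposite order. Then $W'_XW_X$ acts by a scalar on each summand of $M(\tau)$, and this scalar is nonzero on $X\otimes V_\ep$.

Fix $m\in\M(M(\tau))$. A generic linear combination of the $W'_XW_X$ with $\sigma^\ep\m(X)=m$ is invertible on $M(\tau)_m$. On this space each of its terms factors through $M(\tau)_{m_\tau}$. Hence every composition factor of $M(\tau)$ contains $m_\tau$, which is then its highest monomial. By Theorem \ref{t:top}, every composition factor is $V_\tau$ or $V_\tau^\sharp$. In particular, $V_\tau$ is tame.

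If $\tau$ is not exceptional, then $M(\tau)_{m_\tau}\cong V_\ep$ by Lemma \ref{l:tent}. For $\ep=1$ the $B_k(0)$ act on this space by nonzero multiples of the $\gamma_k$, hence irreducibly. So $M(\tau)$ is irreducible.

If $\tau$ is exceptional, then $M(\tau)_{m_\tau}$ has dimension $2$. On $\Lambda(0,0)$ we have $\sum_aE_{ia}E_{ja}=E_{ij}$, so the action of $Y_N^+$ is given by \eqref{e:ev}. Thus $\Lambda(0,0)$ is a sum of two submodules exchanged by $\sharp$. Tensor one of them with the other factors $\Lambda_s$. The result has highest monomial $m_\tau$ with multiplicity one. So $m_\tau$ has multiplicity one in $V_\tau$, and $M(\tau)$ has two composition factors.
\end{proof}

\section{Tame representations}\label{s:tame}
We now prove the converse of Theorem \ref{t:char}. In this section $V=V_\tau$ is tame, and $v$ is a nonzero vector of $V_{m_\tau}$. By (R1), the operators $B_k(-a)$ with $(k,a)\in\Pi$ annihilate $V_{m_\tau}$.

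\subsection{The case $N=3$}

\begin{lemma}\label{l:rank1}
Let $w\in V_m$ be nonzero, and suppose that $B_k(-a)w=0$ for all $(k,a)\in\Pi$. Suppose that
$$m_k(u)=\sigma(u)^\ep\prod_{a:\,(k,a)\in\Pi}Y_{a+\frac12}(u)^{n_a},$$
where all $n_a\ge0$, and $n_{1/2}=0$ if $\ep=1$. Then all $n_a\le1$.
\end{lemma}
\begin{proof}
Put $n_a=0$ for $(k,a)\notin\Pi$. Suppose that $n_c\ge2$, with $c$ minimal in its coset of $\Z$. Choose $a\in c-\Z_{\ge0}$ such that $n_{a-1}=0$ and $n_a=\dots=n_{c-1}=1$. At a point $z\in\{a,\dots,c\}$, the function $m_k$ has a pole of order $n_z-n_{z-1}$.

Apply $B_k(a),B_k(a+1),\dots,B_k(c-1)$ to $w$ in turn. The operator $B_k(z)$ increases the order of the pole at $z+1$ by one and does not affect the later points. So at the step $z$ there is a pole at $z$. By (R2), the current vector is annihilated by $B_k(-z)$. By (R3), it is therefore not annihilated by $B_k(z)$. We end with a nonzero vector on which $h_k$ has a pole of order $n_c\ge2$ at $c\ne0$. This contradicts (R3).
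\end{proof}

\begin{prop}\label{p:three}
If $N=3$ and $V_\tau$ is tame, then $\tau$ is a folded snake.
\end{prop}
\begin{proof}
A tent has the form $(x,x+\hf,x,x-\hf)$ or $(x,x+\hf,x+1,x+\hf)$. Real tents have nonnegative heights, so (S2) follows from (S1). Condition (S3) says that for $\ep=1$ no corner has height $1$.

Let $\ep=1$ and $\{i,j\}=\{1,2\}$. No corner has height $\pm\hf$, so on $V_{m_\tau}$ the function $h_j$ has a double pole at $0$. By (R3), $B_j(0)$ is invertible on $V_{m_\tau}$. By (R2), $B_i(\hf)B_j(0)=0$. Hence both $B_i(\pm\hf)$ annihilate $V_{m_\tau}$, and by (R3) the function $h_i$ is regular at $\hf$ on this space.

Now apply Lemma \ref{l:serre}(ii) with $c=0$ and $f=1$. The left side vanishes on $V_{m_\tau}$, and the right side is $-B_j(0)h_i(\hf)$. So $h_i(\hf)=0$. Since $\sigma(u)$ has a simple zero at $\hf$ and $Y_1(u)$ has a pole there, $\nu_i(1)=0$. This proves (S3).

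For both values of $\ep$, Lemma \ref{l:rank1} applied to $v$ now shows that the tents are distinct. If (S1) fails, then two tents of one class have corners $(i,z)$ and $(j,z+\hf)$ with $\{i,j\}=\{1,2\}$. Take such a pair with $z$ minimal in this class. Then there is no corner at $(j,z-\hf)$, so $h_j$ has a pole at $z$, and $w=B_j(z)v\ne0$ by (R3).

By (R2), $w$ is annihilated by all $B_i(-a)$ with $(i,a)\in\Pi$, because $a+z\ne\hf$. The monomial of $w$ has the same $i$-th component as $m_\tau$, except that $\nu_i(z)=2$. This contradicts Lemma \ref{l:rank1}.
\end{proof}

\subsection{Local rules}
We return to arbitrary $N\geq3$.

\begin{lemma}\label{l:local}
Let $m\in\M(V)$ have exponents $\nu_k(x)$, and let $k\in I$.
\begin{enumerate}
\item[(i)] We have $|\nu_k(x)|\le1$ for all $x$.
\item[(ii)] Suppose that $\nu_k(x)=1$ and $\nu_k(x-1)\ne1$, and that $x\ne1$ if $\ep=1$. Then $mA_{k,x-\frac12}^{-1}\in\M(V)$.
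\item[(iii)] Suppose that $\ep=0$, $k+1\in I$, $\nu_k(\hf)=1$ and $\nu_{k+1}(1)\ne-1$. Then $mA_{k+1,-\frac12}^{-1}\in\M(V)$.
\item[(iv)] If $\ep=0$, $k+1\in I$ and $\nu_k(\hf)=\nu_k(\frac32)=1$, then $\nu_{k+1}(1)=-1$.
\item[(v)] If $\ep=1$ and $\nu_k(1)=1$, then $\nu_j(\hf)=-1$ for each $j\in I$ adjacent to $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the two adjacent nodes involved; in (i) and (ii), take $k$ and any neighbour. Consider the sum of the spaces $V_{m'}$, where $m'/m$ is a product of the $A_{j,a}$ at these two nodes. It is a tame module for the twisted Yangian with $N=3$, and such an $m'$ is determined by its components at the two nodes.

By Proposition \ref{p:three} and Theorem \ref{t:char}, these components of $m$ are those of $\sigma^\ep\m(X)$ for an admissible configuration $X$ on four columns. Moreover, every move from $X$ to an admissible configuration gives an element of $\M(V)$. In $X$ we have $\nu_k(x)=1$ exactly when some path has an upper corner at $(k,x)$ or a lower corner at $(k,-x)$, and $x\neq0$. This gives (i).

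For (ii), the move at this corner can fail only if another path has height $\pm(x-1)$ in column $k$. That path cannot have height $\pm(x-\hf)$ in columns $k\pm1$. This is impossible for $x=1$, and otherwise it forces $\nu_k(x-1)=1$.

In (iii) and (iv), some path has heights $0,\pm\hf,0,\pm\hf$ in columns $k-1,\dots,k+2$. A move in column $k$ does not change the monomial, so we may assume that the two signs agree. The path can then be moved in column $k+1$ to height $\pm1$, unless another path has height $1$ there. Such a path has heights $\frac32$ in columns $k$ and $k+2$, so $\nu_{k+1}(1)=-1$. This proves (iii). In (iv) there is such a path.

In (v), the path with the upper corner $(k,1)$ has height $\hf$ in column $j$. It cannot go on to height $0$, so it has a lower corner there.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $N\ge3$. The irreducible module $V_\tau$ is tame if and only if $\tau$ is a folded snake. Thus the irreducible tame $\Y$-modules, up to $\sharp$, are in bijection with the folded snakes, and their $q$-characters are given by Theorem \ref{t:char}.
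\end{thm}
\begin{proof}
By Theorems \ref{t:top} and \ref{t:char}, it remains to show that if $V=V_\tau$ is tame, then $\tau$ is a folded snake.

The tent $p^s$ descends along the line $\ell_s(j)=y_s+\frac{N-j}2$. To \emph{push} $p^s$ to a column $r\ge k_s$ means to multiply the current monomial by $A^{-1}_{j,\ell_s(j)-\frac12}$ for $j=k_s,\dots,r-1$ in turn. For $r>k_s$ this replaces the factor $\m(p^s)$ by
\begin{equation}\label{e:push}
Y_{k_s-1,\,\ell_s(k_s)-\frac12}\;Y_{r-1,\,\ell_s(r-1)-1}^{-1}\;Y_{r,\,\ell_s(r)}.
\end{equation}
We say that step $j$ is \emph{blocked} if $\nu_j(\ell_s(j)-1)=1$ at that moment. We use Lemma \ref{l:local}(ii) to see that unblocked steps stay in $\M(V)$. Pushing to the left, along the ascending line of the tent, is defined symmetrically.

Only the tents of one class matter in each argument below. Indeed, in a given column the other classes and their mirror images occupy other cosets of $\Z$.

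\medskip
\emph{Condition} (S3). Let $\ep=1$. Suppose that $y_s\le0$ for a real tent, and take $y_s$ minimal in its class. The line $\ell_s$ vanishes in column $r=N+2y_s\le N$, and $k_s\le r-2$. Push $p^s$ to column $r-2$. All steps are at heights at least $\frac32$. None is blocked, since no tent has right endpoint $y_s-1$. We obtain $\nu_{r-2}(1)\ge1$ and $\nu_{r-1}(\hf)=0$. This contradicts Lemma \ref{l:local}(i) or (v).

If $x_s=0$, we push $p^s$ to the left to column $2$. No tent has left endpoint $-1$, and we get the same contradiction.

\medskip
\emph{Condition} (S1). Suppose that $x_s\ge x_t$ and $y_s\le y_t$ for some $s\ne t$ of one class. The descending line of $p^s$ meets the ascending line of $p^t$ in column $r=\frac N2+y_s-x_t$, at height $z=x_t+\frac r2$. Here $k_s\le r\le k_t$. Choose the pair in this class with $z$ minimal. If the class is real, then $z\ge\hf$, and $z\ge1$ when $\ep=1$.

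Push $p^s$ to the right and $p^t$ to the left, both to column $r$. The two sets of steps lie on different sides of column $r$ and do not interfere. Suppose that a step of $p^s$ is blocked. Then some tent $p^{s'}$ has $y_{s'}=y_s-1$ and $k_{s'}\le r-1$. It follows that $s'\ne t$ and $x_{s'}\ge x_t$. So $(s',t)$ is a pair of the same kind with height $z-\hf$, contrary to our choice. The same argument applies to $p^t$. We obtain $\nu_r(z)\ge2$, which contradicts Lemma \ref{l:local}(i).

\medskip
\emph{Condition} (S2). Let $\ep=0$, and suppose that $y_1+y_2\le0$ for the first two tents of a real class. By (S1), the tents of this class are strictly nested. Put
$$d=y_2-y_1\ge1,\qquad r=N+y_1+y_2\le N.$$
Then $\ell_1(r-d)=0$ and $\ell_2(r)=-\ell_1(r)=\frac d2$.

The corner of $p^1$ has height at least $1$, so $k_1\le r-d-2$. Since $x_2\ge1$ and $y_1\ge1-\frac N2$, the corner of $p^2$ has height $\hf(x_2+y_2+\frac N2)\ge\frac d2+1$. So $k_2\le r-2$. The concave function $p^1_j+p^2_j$ is positive at $j=0$ and zero at $j=r$. Therefore
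\begin{equation}\label{e:above}
p_j^2>|p^1_j|\qquad\text{for }j<r.
\end{equation}

Suppose that $d\ge2$. Push $p^2$ to column $r$. No step is blocked, since no tent has right endpoint $y_2-1$. By \eqref{e:push}, this creates the factor $Y_{r-1,\frac{d-1}2}^{-1}$. Apart from this factor and $\m(p^1)$, all factors of our class in columns $j<r$ are of the form $Y_{j,z}$ with $z\ge p^2_j$.

Now push $p^1$ to column $r-1$. By \eqref{e:above}, every step with $\ell_1(j)\ne0$ is allowed by Lemma \ref{l:local}(ii). The step with $\ell_1(j)=0$ is allowed by Lemma \ref{l:local}(iii). We obtain the factor
$$Y_{r-1,\,\ell_1(r-1)}=Y^{-1}_{r-1,\frac{d-1}2}$$
for a second time. So $\nu_{r-1}(\frac{d-1}2)=-2$, which contradicts Lemma \ref{l:local}(i).

Suppose that $d=1$. Push $p^1$ to column $r-2$, where $\ell_1(r-2)=\hf$. No step is blocked. By \eqref{e:push}, no factor now lies on the line $\ell_1=\ell_2-1$ in the columns before $r-2$. So we can push $p^2$ to column $r-2$ as well. We obtain $\nu_{r-2}(\hf)=\nu_{r-2}(\frac32)=1$. Column $r-1$ has not been changed, so $\nu_{r-1}(1)\ge0$. This contradicts Lemma \ref{l:local}(iv).
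\end{proof}

\section{Determinant description of tame modules}\label{s:det}
Let $\tau$ be a folded snake. For a class $C$ containing $n$ of its tents, let $y_C\in\C^n$ be the vector of their right endpoints. Define a group $W_C$ acting on $\C^n$ as follows:
\begin{itemize}
\item the symmetric group, if $C$ is not real;
\item the Weyl group of type $D_n$, if $C$ is real and $\ep=0$;
\item the Weyl group of type $B_n$, if $C$ is real and $\ep=1$.
\end{itemize}

\begin{cor}\label{c:det}
With $\kappa$ as in Theorem \ref{t:char},
$$\chi_q(V_\tau)=\kappa\,\sigma^\ep\prod_C\ \sum_{w\in W_C}\sgn(w)\prod_{s\in C}\chi\big(x_s,(wy_C)_s\big).$$
\end{cor}
\begin{proof}
Admissibility is a separate condition for each class. It says that the vector of heights $(X^s_k)_{s\in C}$ never lies on a reflecting hyperplane of $W_C$. We apply the reflection principle of \cite{GZ}.

Suppose that a tuple of paths in the sum meets a reflecting hyperplane. In the first column where this happens, choose such a hyperplane by a fixed rule, and reflect the rest of the tuple in it. By \eqref{e:F}, this is an involution which preserves the monomial and changes the sign. The other tuples stay in one chamber, because a step cannot cross a hyperplane without landing on it. So they have $w=1$, and they are exactly the admissible ones.
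\end{proof}

Replacing $\sigma$ by $1$ and $\chi(x,y)$ by $\binom N{N/2+y-x}$ gives the dimension of $V_\tau$.

{\bf Example.} Let $N=3$ and $\ep=0$, and take the tents from $0$ to $\hf$ and from $1$ to $\frac32$. The formula gives the dimension $9-3-1=5$. For $\ep=1$ and the single tent from $\hf$ to $1$, it gives $2(3-1)=4$.

An \emph{excursion} of a path is its part between two consecutive columns in which the height is $0$.

\begin{cor}
All multiplicities in the $q$-character of an irreducible tame module are powers of two. More precisely, if $X$ is admissible and its paths have $e$ excursions in total, then $\sigma^\ep\m(X)$ has multiplicity $2^e\kappa$ in $V_\tau$.
\end{cor}
\begin{proof}
Let $X$ and $X'$ be admissible with $\m(X)=\m(X')$. By \eqref{e:F} and the independence of the $A_{k,a}$, the multisets of squares of heights agree in each column. The paths of each class keep their order, so $(X^s_k)^2=(X'^s_k)^2$ for all $s$ and $k$. Thus $X'$ is obtained from $X$ by changing the signs of some excursions. Conversely, every such change preserves the monomial and admissibility.
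\end{proof}

In particular, no tame module with $\ep=1$ is thin. Neither is the vector representation $\Lambda(0,1-\frac N2)$, which has a path with an excursion. So the equivalence of tame and thin, proved in \cite{NT} and \cite{BM} in types $A$ and $B$, fails for $Y_N^+$ for every $N\ge3$.

\begin{thebibliography}{LWW}

\bibitem[BM]{BM} M. Brito and E. Mukhin, \emph{Representations of quantum affine algebras of type $B_N$}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[FLZ]{FLZ} V. Futorny, Z. Li and J. Zhang, \emph{Representations of super Yangians with Gelfand--Tsetlin bases}, arXiv:2604.25462.

\bibitem[FM]{FM} M. Freitas and E. Mukhin, \emph{Thin modules for quantum toroidal $\gl_n$}, arXiv:2611.41233.

\bibitem[GZ]{GZ} I. Gessel and D. Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. 115 (1992).

\bibitem[KN]{KN} S. Khoroshkin and M. Nazarov, \emph{Mickelsson algebras and representations of Yangians}, Trans. Amer. Math. Soc. 364 (2012).

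\bibitem[LP]{LP} J.-R. Li and T. Prze\'zdziecki, \emph{Boundary $q$-characters of evaluation modules for split quantum affine symmetric pairs}, preprint, 2025.

\bibitem[Lu]{Lu} K. Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, preprint, 2025.

\bibitem[LWW]{LWW} K. Lu, W. Wang and A. Weekes, \emph{Shifted twisted Yangians and affine Grassmannian islices}, preprint, 2025.

\bibitem[LWZ]{LWZ} K. Lu, W. Wang and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[M98]{M98} A. Molev, \emph{Finite-dimensional irreducible representations of twisted Yangians}, J. Math. Phys. 39 (1998).

\bibitem[M07]{M07} A. Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. 143, Amer. Math. Soc., 2007.

\bibitem[MY]{MY} E. Mukhin and C. Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. 231 (2012).

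\bibitem[N]{N} M. Nazarov, \emph{Representations of twisted Yangians associated with skew Young diagrams}, Selecta Math. 10 (2004).

\bibitem[NT]{NT} M. Nazarov and V. Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. 496 (1998).

\bibitem[O]{O} G. Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum groups, Lecture Notes in Math. 1510, Springer, 1992.

\bibitem[P]{P} T. Prze\'zdziecki, \emph{Drinfeld rational fractions for affine Kac--Moody quantum symmetric pairs}, arXiv:2311.13705.

\end{thebibliography}

\end{document}
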